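\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\e}{\mathbf e}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cI}{\mathcal I}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{assF}{Assumption F}
\newtheorem*{assS}{Assumption S}
\newtheorem*{assR}{Assumption R}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Optimal Lifshitz Tails for Generalized Alloy Type\\ Random Schr\"odinger Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
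We consider Schr\"odinger operators on $\R^d$, $d\ge2$, whose potentials in the unit cells are independent, identically distributed bounded functions of any shape and sign. If these functions are symmetric about $r\ge1$ coordinate hyperplanes, we prove that near the bottom of the spectrum the integrated density of states either has van Hove behaviour or is at most $\exp(-cE^{-r/2}|\log E|^{d-r})$. The bound is attained for all $d$ and $r$. For $r=1$ we obtain the optimal form of a theorem of Klopp and Nakamura, and a counterexample to the exponent $d/2$ that they expected. If the single site potentials of their model are supported in the open cell, we prove that the exponent is $d/2$, without any symmetry, and we determine the leading constant.
\end{abstract}

\section{Introduction}

Let $H_\omega=-\Delta+V_\omega$ be a random Schr\"odinger operator on $L^2(\R^d)$, $d\ge2$, whose potential consists of i.i.d.\ pieces attached to the cells of $\Z^d$. We shift the energy so that the almost sure spectrum starts at $0$. The integrated density of states is
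\[
N(E)=\lim_{L\to\infty}L^{-d}\,\EE\,\#\{\text{Dirichlet eigenvalues }\le E\text{ of }H_\omega\text{ in }(0,L)^d\}.
\]
Neumann conditions give the same function outside a countable set, so the choice does not affect our statements. A periodic potential has the van Hove behaviour $N(E)\asymp E^{d/2}$ as $E\downarrow0$. A potential that is monotone in the random variables typically has a Lifshitz tail $\log N(E)\asymp-E^{-d/2}$; see \cite{PF}, and \cite{DV} for the constant in the Poisson case.

Less is known without monotonicity. Klopp and Nakamura obtained the exponent $d/2$ for symmetric sign indefinite alloys whose two extreme couplings have different ground state energies \cite{KN1}. In \cite{KN2} they treated finitely many single site potentials with one reflection symmetry, and proved
\begin{equation}\label{KN}
\limsup_{E\downarrow0}\frac{\log|\log N(E)|}{\log E}\le-\frac12 .
\end{equation}
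They expected that $-1/2$ can be replaced by $-d/2$. Their method was extended to continuously distributed displacements in \cite{KLNS}. Shen \cite{Sh} replaced symmetry, for alloys, by conditions on two periodic ground states, and again found $1/2$ in the degenerate cases. Here we find the optimal bound and settle the question raised in \cite{KN2}.

\subsection{The model}

Let $Q=[0,1]^d$ and $Q_\gamma=\gamma+Q$. We set
\[
V_\omega(x)=\omega_\gamma(x-\gamma)\qquad\text{for }x\in Q_\gamma,\ \gamma\in\Z^d .
\]
The $\omega_\gamma$ are i.i.d.\ random elements of a closed ball of $L^\infty(Q;\R)$, which carries the weak$^*$ topology. A periodic background is included in $\omega_\gamma$. Let $\cV$ be the support of the common law; a \emph{configuration} is an element of $\cV^{\Z^d}$. The form
\[
q_\omega(\varphi)=\int(|\nabla\varphi|^2+V_\omega\varphi^2)
\]
is continuous in $\omega$, so $H_\omega\ge0$ for every configuration.

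\begin{assF}
$\cV=\{v_1,\dots,v_M\}$ is finite. The lowest Neumann eigenvalue of $-\Delta+v_k$ on $Q$ is zero for $k\le m$ and positive for $k>m$.
\end{assF}

In this case we identify $v_k$ with $k$. For $k\le m$, let $\Psi_k>0$ be the Neumann ground state with $\Psi_k(0)=1$. We write $k\to_j l$, and say that $k$ \emph{matches} $l$ in direction $j$, if $k,l\le m$ and
\[
\Psi_k(x+\e_j)=\Psi_k(\e_j)\Psi_l(x)\qquad\text{for }x\in Q,\ x_j=0 .
\]
Equivalently, the Neumann operator on the two adjacent cells has the eigenvalue $0$, which is the relation used in \cite{KN2}. The model is \emph{frustrated} if $k\to_jl$ fails for some $j$ and some $k,l\le M$, possibly equal. This is so whenever $m<M$.

\begin{assS}
Let $1\le r\le d$ and $J=\{d-r+1,\dots,d\}$. One of the following holds.
\begin{itemize}
\item[(a)] Every $v\in\cV$ is symmetric about $\{x_j=1/2\}$ for all $j\in J$.
\item[(b)] Assumption F holds, and $v_1,\dots,v_m$ have these symmetries.
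\end{itemize}
\end{assS}

Theorems 1.2 and 1.3 of \cite{KN2} prove \eqref{KN} in case (b) with $r=1$, for continuous potentials, when $m<M$ or some pair fails to match in direction $d$. Case (a) assumes nothing about the law, or about Neumann eigenvalues.

\subsection{The results}

\begin{thm}\label{T1}
Under Assumption S, exactly one of the following holds.
\begin{itemize}
\item[(i)] For every configuration, $H_\omega\Phi=0$ has a solution with $C^{-1}\le\Phi\le C$, and $N(E)\asymp E^{d/2}$.
\item[(ii)] There is $c>0$ such that, for small $E>0$,
\[
N(E)\le\exp\bigl(-cE^{-r/2}|\log E|^{d-r}\bigr).
\]
\end{itemize}
In case {\rm(b)}, every frustrated model satisfies {\rm(ii)}.
\end{thm}

Neither the power nor the logarithm can be improved.

\begin{thm}\label{T2}
Let $1\le r\le d$. There is a finite family of potentials in $C^\infty(\R^d)$, supported in $Q$, that satisfies both {\rm(a)} and {\rm(b)} with $m<M$, and for which
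\[
-\log N(E)\asymp E^{-r/2}|\log E|^{d-r}\qquad(E\downarrow0).
\]
If $r<d$, there is also such a family with $m=M$ in which some pair fails to match in direction $d$.
\end{thm}

With $r=1$ this shows that $-1/2$ is the best exponent in both theorems of \cite{KN2}, in every dimension. The supports in these examples touch $\partial Q$, as they do in the displacement model treated in \cite{KN2}. Our last result shows that this is unavoidable under Assumption F.

\begin{assR}
If $k,l\le m$ and $\Psi_k$, $\Psi_l$ are proportional on one face of $Q$, then $\Psi_k=\Psi_l$ on $\partial Q$.
\end{assR}

\begin{thm}\label{T3}
Let the model satisfy Assumptions F and R and be frustrated. Then
\[
\lim_{E\downarrow0}E^{d/2}\log N(E)=-\cI,
\]
where $\cI\in(0,\infty)$ is given by the variational formula \eqref{I}. Assumption R holds if $v_1,\dots,v_m$ coincide near $\partial Q$.
\end{thm}

No symmetry is needed here. In particular, the expectation of \cite{KN2} is correct, with an exact constant, for a periodic background plus single site potentials supported in the open cell. We do not prove that the limit exists for fully symmetric families that violate Assumption R.

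The ground state transform on cells and the gluing of matching ground states are taken from \cite{KN2}. Unique continuation was used to restrict minimizing configurations by Baker, Loss and Stolz \cite{BLS}. They also glued one dimensional ground states with unequal boundary values. Our counterexample uses such ground states to build a trap of logarithmic width, similar to the traps for random walks in random environment \cite{Sz}. The fixed point argument in Section~\ref{S2} is familiar for periodic equations \cite{LP}, and the subadditive energies in Section~\ref{S5} are those of stochastic homogenization \cite{DM}.

Section~\ref{S2} contains local energy estimates. Theorems~\ref{T1}, \ref{T2} and \ref{T3} are proved in Sections~\ref{S3}, \ref{S4} and \ref{S5}.

Test functions $\varphi$ are real, compactly supported and in $H^1(\R^d)$. Positive constants $c,C$ do not depend on $\omega$, $\varphi$ or $E$, and $f\asymp g$ means $cg\le f\le Cg$. We write $x=(x',x'')\in\R^{d-r}\times\R^r$ and $B_n=\{-n,\dots,n\}^d$. Distances in $\Z^d$ are taken in the maximum norm.

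\section{Local lower bounds on the energy}\label{S2}

Let $\Lambda$ be a union of cells, and let $\Phi>0$ solve $(H_\omega-\lambda)\Phi=0$ in $\Lambda$ with Neumann conditions. The ground state transform reads
\begin{equation}\label{gst}
\int_\Lambda(|\nabla\varphi|^2+V_\omega\varphi^2)=\int_\Lambda\bigl(\Phi^2|\nabla(\varphi/\Phi)|^2+\lambda\varphi^2\bigr).
\end{equation}
We have $\int e^{2\theta\cdot x}|\nabla f|^2\ge|\theta|^2\int e^{2\theta\cdot x}f^2$, as one sees by substituting $f=e^{-\theta\cdot x}w$. Hence
\begin{equation}\label{hardy}
H_\omega\Phi=0\text{ on }\R^d,\quad\Phi\asymp e^{\theta\cdot x}\quad\Longrightarrow\quad H_\omega\ge c|\theta|^2 .
\end{equation}

If $\Lambda$ is a product of unit intervals and lines, $\Phi$ extends to $\R^d$ by even reflections. For bounded $\lambda$, Harnack's inequality and elliptic estimates then give $|\nabla\Phi|\le C\Phi$. They also show that such solutions, normalized at a point, are precompact in $C^1_{\rm loc}$. A limit is a positive solution for the weak$^*$ limit of the potentials.

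In case (a), a \emph{block} is a set $\R^{d-r}\times(z+[0,1]^r)$ with $z\in\Z^r$. In case (b), a block is a cell. Let $\lambda_\Lambda$ be the bottom of the spectrum of the Neumann restriction of $H_\omega$ to the block $\Lambda$.

\begin{lem}
We have $\lambda_\Lambda\ge0$, and there is a Neumann solution $\Phi_\Lambda>0$ of $(H_\omega-\lambda_\Lambda)\Phi=0$ in $\Lambda$. It can be chosen symmetric about the middle planes of $\Lambda$ in the directions $j\in J$, except on the cells with $\omega_\gamma>m$ in case {\rm(b)}.
\end{lem}

\begin{proof}
When $\Lambda$ is a cell, take the ground state. Otherwise, take a limit of the normalized ground states of $\Lambda\cap\{|x'|<n\}$ with Dirichlet conditions on $|x'|=n$. All these ground states are simple, hence symmetric when the potential is.

In case (b), $\lambda_\Lambda\ge0$ by assumption. In case (a), repeated reflection of the potential in $\Lambda$ produces a configuration $\tilde\omega$. Extend a test function on $\Lambda$ by the same reflections and multiply it by a cutoff $\chi(x''/n)$. Letting $n\to\infty$ gives $\lambda_\Lambda\ge\inf\sigma(H_{\tilde\omega})\ge0$.
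\end{proof}

For $Q_\gamma\subset\Lambda$ we define
\[
u(\gamma)=\|\varphi\|_{L^2(Q_\gamma)},\qquad
\cE(\gamma)=\int_{Q_\gamma}\bigl(\Phi_\Lambda^2|\nabla(\varphi/\Phi_\Lambda)|^2+\lambda_\Lambda\varphi^2\bigr)\ge0 .
\]
By \eqref{gst}, $\sum_\gamma\cE(\gamma)=q_\omega(\varphi)$.

\begin{lem}\label{local}
For nearest neighbours $\gamma,\gamma'$, and for $j\in J$ and integers $t\ge0$,
\begin{align}
\|\varphi\|^2_{H^1(Q_\gamma)}&\le C\bigl(u(\gamma)^2+\cE(\gamma)\bigr),\label{h1}\\
u(\gamma)^2&\le C\bigl(u(\gamma')^2+\cE(\gamma)+\cE(\gamma')\bigr),\label{step}\\
u(\gamma)^2&\le Cu(\gamma+t\e_j)^2+C(t+1)\sum_{i=0}^t\cE(\gamma+i\e_j).\label{line}
\end{align}
The first two estimates also hold under Assumption F alone, with cells as blocks.
\end{lem}

\begin{proof}
Apply the Poincar\'e inequality to $\varphi/\Phi_\Lambda$ on $Q_\gamma$. This gives $\varphi=\alpha\Psi+\varphi'$ with $\alpha\in\R$, where
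\[
\Psi=\Phi_\Lambda/\Phi_\Lambda(\gamma)\asymp1,\qquad|\nabla\Psi|\le C,\qquad\|\varphi'\|^2_{H^1(Q_\gamma)}\le C\cE(\gamma).
\]
On a cell with $\omega_\gamma>m$ we have $\lambda_\Lambda\ge c$, and we use $\alpha=0$, $\Psi=1$ instead. The estimate \eqref{h1} follows.

Let $b$ be the integral of $\varphi$ over any face of $Q_\gamma$. The trace theorem gives
\[
|b|\le C\bigl(u(\gamma)+\cE(\gamma)^{1/2}\bigr),\qquad u(\gamma)\le C\bigl(|b|+\cE(\gamma)^{1/2}\bigr).
\]
Using the common face of $Q_\gamma$ and $Q_{\gamma'}$, we get \eqref{step}.

If $j\in J$, then $\Psi$ has the same integral over the two faces normal to $\e_j$. The corresponding values of $b$ therefore differ by at most $C\cE(\gamma)^{1/2}$. Summing these differences along the segment and applying the Cauchy--Schwarz inequality gives \eqref{line}.
\end{proof}

An \emph{absorbing pattern} is a non-empty open set $\mathcal U\subset\cV^{B_n}$, for some $n$, such that
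\begin{equation}\label{abs}
u(0)^2\le C\sum_{\gamma\in B_n}\cE(\gamma)\qquad\text{whenever }\omega|_{B_n}\in\mathcal U .
\end{equation}
The estimate is required for all $\varphi$ and all admissible choices of the $\Phi_\Lambda$.

\begin{pro}\label{alt}
If there is no absorbing pattern, then {\rm(i)} of Theorem~\ref{T1} holds. In case {\rm(b)}, the model is then not frustrated.
\end{pro}

\begin{proof}
\emph{Step 1.} Fix a configuration $\omega$. No neighbourhood of $\omega|_{B_n}$ is absorbing. So there are configurations $\omega^n\to\omega$, solutions $\Phi^n_\Lambda$ and functions $\varphi_n$ with $u(0)=1$ and $\sum_{B_n}\cE\le1/n$.

By \eqref{step}, each $u(\gamma)$ stays between two positive constants as $n\to\infty$. By \eqref{h1}, a subsequence of $\varphi_n$ converges weakly in $H^1_{\rm loc}$ to a function $\Phi$ that vanishes identically on no cell. Since $\lambda^n_\Lambda u(\gamma)^2\le\cE(\gamma)$, we have $\lambda_\Lambda^n\to0$; in case (b) this means $\lambda_\Lambda^n=0$ for large $n$.

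Along a further subsequence, the normalized $\Phi^n_\Lambda$ converge to positive symmetric Neumann solutions for $\omega$ at energy $0$. Also $\nabla(\varphi_n/\Phi^n_\Lambda)\to0$ in $L^2_{\rm loc}$. Thus on each block $\Phi$ is a non-zero multiple of such a solution. The traces on common faces agree, so we may assume $\Phi>0$. In case (b) it follows that all adjacent cells of $\omega$ match. As $\omega$ is arbitrary, the model is not frustrated.

In both cases, $\Phi$ is a Neumann solution in each slab $\R^{d-1}\times[i,i+1]$ and is symmetric about its middle plane. Hence the trace of $\Phi$ on $\{x_d=i\}$ does not depend on $i\in\Z$.

\emph{Step 2.} Let $\mathcal G$ be the set of functions $g$ on $\R^{d-1}$, with $g(0)=1$, that have the following property. For \emph{every} $\eta\in\cV^{\Z^{d-1}}$, the slab $\R^{d-1}\times[0,1]$ with potential $\eta$ carries a positive Neumann solution at energy $0$ whose trace on both boundary planes is $g$.

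Apply Step 1 to a configuration whose slabs form a dense sequence in $\cV^{\Z^{d-1}}$. By compactness of normalized solutions, the normalized trace belongs to $\mathcal G$. The same compactness shows that $\mathcal G$ is compact for locally uniform convergence. It is also convex, and invariant under the commuting continuous maps $g\mapsto g(\cdot+\e_j)/g(\e_j)$, $j<d$.

By the Schauder--Tychonoff theorem, some $g\in\mathcal G$ satisfies $g(\cdot+\e_1)=e^{\theta_1}g$ for a real $\theta_1$. The elements of $\mathcal G$ that satisfy this equation form a compact convex set, invariant under the other maps. Repeating the argument, we find $g\in\mathcal G$ with $g(\cdot+\e_j)=e^{\theta_j}g$ for all $j<d$. Put $\theta_d=0$.

\emph{Step 3.} For any configuration, glue the slab solutions with trace $g$. We obtain a solution of $H_\omega\Phi=0$ on $\R^d$. By Harnack's inequality, $\Phi\asymp e^{\theta\cdot x}$ uniformly in $\omega$. Since the spectrum starts at $0$, \eqref{hardy} forces $\theta=0$. By \eqref{gst} and the min-max principle, the Dirichlet eigenvalues of $H_\omega$ in any cube are then uniformly comparable to those of $-\Delta$. Hence $N(E)\asymp E^{d/2}$.
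\end{proof}

\section{Proof of the Lifshitz bound}\label{S3}

Let $\lambda_\ell(\omega)$ be the lowest Dirichlet eigenvalue of $H_\omega$ in $(-\ell,\ell)^d$. For any box $\Lambda$ made of cells, with lowest Dirichlet eigenvalue $\lambda^D(\Lambda)$, Dirichlet bracketing gives
\begin{equation}\label{low}
N(E)\ge|\Lambda|^{-1}\,\PP(\lambda^D(\Lambda)\le E).
\end{equation}
In the other direction we use the following standard estimate.

\begin{lem}\label{ims}
There is $C_1$ such that $N(E)\le C\,\PP(\lambda_\ell\le E+C_1\ell^{-2})$ for $0<E\le1$ and $\ell\in\N$.
\end{lem}

\begin{proof}
Choose $\chi\in C_c^\infty((-1,1)^d)$ with $\sum_{n\in\Z^d}\chi(\cdot-n)^2=1$, and put $\chi_n=\chi(\cdot/\ell-n)$. The IMS formula gives
\[
q_\omega(\varphi)\ge\sum_nq_\omega(\chi_n\varphi)-C_1\ell^{-2}\|\varphi\|^2 .
\]
So the number of Dirichlet eigenvalues $\le E$ in a large cube is at most the total number of Dirichlet eigenvalues $\le E+C_1\ell^{-2}$ in the boxes $\ell n+(-\ell,\ell)^d$ that meet it. Each box has at most $C\ell^d$ of them. Take expectations and let the cube grow.
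\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
The two alternatives exclude each other. By Proposition~\ref{alt}, it suffices to derive (ii) from the existence of an absorbing pattern $\mathcal U\subset\cV^{B_n}$.

Call $\gamma$ \emph{absorbing} if the restriction of $\omega$ to $\gamma+B_n$, translated to $B_n$, lies in $\mathcal U$. This event has positive probability, and these events are independent for sites at mutual distances $>2n$. Hence there is $a>0$ such that any finite set $Z$ is free of absorbing sites with probability at most $e^{-a|Z|}$.

For $w,L\in\N$ put
\[
Y=\{0,\dots,w-1\}^{d-r}\times\{0\},\qquad T=\{0\}\times\{0,\dots,L-1\}^r .
\]
Fix $\beta\in(0,1/2)$, independent of $L$, so small that $T$ has at most $e^{aL^r/4}$ subsets with fewer than $\beta L^r$ elements. Call $x\in\Z^d$ \emph{good} if at least $\beta L^r$ of the disjoint sets $x+y+Y$, $y\in T$, contain an absorbing site. A union bound gives
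\begin{equation}\label{good}
\PP(x\text{ is not good})\le e^{aL^r/4}e^{-aL^r|Y|/2}\le e^{-aL^rw^{d-r}/4}.
\end{equation}

Suppose that $x+y+Y$ contains an absorbing site. We reach it from $x+y$ in at most $dw$ steps. So \eqref{step} and \eqref{abs} give
\[
u(x+y)^2\le C^w\sum_{z\in Y+B_n}\cE(x+y+z).
\]
Let $\Gamma_y$ be the lattice path from $0$ to $y$ that changes the coordinates one after another. It has at most $rL$ sites. Using \eqref{line} $r$ times, we get
\[
u(x)^2\le Cu(x+y)^2+CL\sum_{z\in\Gamma_y}\cE(x+z).
\]
If $x$ is good, we average over the admissible $y$ and then extend the sum to all of $T$:
\[
u(x)^2\le\frac{C}{\beta L^r}\sum_{y\in T}\Bigl(C^w\sum_{z\in Y+B_n}\cE(x+y+z)+L\sum_{z\in\Gamma_y}\cE(x+z)\Bigr).
\]
Assume that all $x\in B_\ell$ are good and $\supp\varphi\subset[-\ell,\ell]^d$. Summing over $x$ gives
\[
\|\varphi\|^2\le C_2(K^w+L^2)\,q_\omega(\varphi),
\]
with constants $C_2$ and $K\ge2$ that depend only on the model.

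For small $E$, choose
\[
L=\lfloor(8C_2E)^{-1/2}\rfloor,\qquad w=\lfloor\log L/\log K\rfloor,\qquad\ell=\lceil(C_1/E)^{1/2}\rceil .
\]
If all sites of $B_\ell$ are good, then $\lambda_\ell\ge4E>E+C_1\ell^{-2}$. By Lemma~\ref{ims} and \eqref{good},
\[
N(E)\le C\ell^d\exp(-aL^rw^{d-r}/4),
\]
which implies (ii).
\end{proof}

\section{Models that attain the bound}\label{S4}

We prescribe the ground states and read off the potentials. A smooth function is \emph{flat} on a set if it vanishes there with all its derivatives.

\begin{lem}\label{ex}
There are positive functions $\Psi_s\in C^\infty(Q)$, $s\in\{\pm1\}^{d-r}$, with the following properties.
\begin{itemize}
\item[(1)] $\Psi_s$ is symmetric about $\{x_j=1/2\}$ for $j\in J$, and $\Psi_s(x)=e^{s\cdot x'}$ at the vertices of $Q$.
\item[(2)] For each $j$, the derivatives $\partial_j^{2n+1}\Psi_s$, $n\ge0$, vanish on the faces $x_j=0$ and $x_j=1$.
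\item[(3)] If $j\le d-r$ and $s_i=\tilde s_i$ for all $i\ne j$, then $\Psi_s(\cdot+\e_j)$ and $e^{s_j}\Psi_{\tilde s}$ have the same derivatives of all orders on the face $x_j=0$.
\item[(4)] $\Delta\Psi_s$ is flat on $\partial Q$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\zeta\in C^\infty([0,1])$ equal $0$ near $0$ and $1$ near $1$. The functions $F_s=\exp\sum_{j\le d-r}s_j\zeta(x_j)$ satisfy (1)--(3). For $j=1,\dots,d$ in turn, we modify them so that $\Delta F_s$ becomes flat on the two faces normal to $\e_j$.

Put $t=x_j$, and let $\hat\Delta=\Delta-\partial_t^2$. For $F=F_s$ and $n\ge1$ define
\begin{equation}\label{wn}
w_n=\bigl((-\hat\Delta)^n-\partial_t^{2n}\bigr)F\big|_{t=0}
=-\sum_{i=0}^{n-1}(-\hat\Delta)^i\partial_t^{2(n-1-i)}\Delta F\big|_{t=0}.
\end{equation}
Let $\chi\in C_c^\infty((-1,1))$ equal $1$ near $0$. We add to $F$ the series
\[
\sum_{n\ge1}\chi(t/\delta_n)\frac{t^{2n}}{(2n)!}\,w_n,
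\]
and the analogous series at $t=1$, with $1-t$ in place of $t$. We use the same $\delta_n<1/2$ for all $s$ and for both faces. The $n$-th term has $C^n$ norm $O(\delta_n^n)$ as $\delta_n\to0$. So, as in Borel's lemma, we can choose the $\delta_n$ so that the series converge in $C^\infty(Q)$ and the new functions are positive.

The traces on $t=0$ and $t=1$ are unchanged. The new Taylor series at $t=0$ is
\[
\sum_{n\ge0}\frac{t^{2n}}{(2n)!}(-\hat\Delta)^n\bigl(F|_{t=0}\bigr),
\]
and similarly at $t=1$. Hence the new Laplacian is flat on both faces, and (2) and (3) persist in direction $j$.

The modification is linear. In each variable $x_i$, $i\neq j$, it acts only through even order derivatives with constant coefficients. So (2) and (3) persist in the other directions. It commutes with all the reflections, so (1) persists. Finally, suppose that $\Delta F$ was flat on the faces normal to $\e_i$, $i<j$. By \eqref{wn} the correction is flat there as well. After $d$ steps, (4) holds.
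\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Put $v_s=\Delta\Psi_s/\Psi_s$ on $Q$ and $v_s=0$ elsewhere. By (4), $v_s\in C^\infty(\R^d)$. By (2), $\Psi_s$ is a positive Neumann solution at energy $0$, hence the ground state of $-\Delta+v_s$. Let $\omega_\gamma$ be uniformly distributed on these $m=2^{d-r}$ potentials.

If $r<d$, the values at the vertices show that $s\ne\tilde s$ do not match in direction $d$. To obtain $m<M$, add to the family a smooth, non-negative, non-zero potential supported in $Q$ and having all the symmetries. In both versions $H_\omega\ge0$, by Neumann bracketing.

Consider the configuration $\omega_\gamma=v_{s(\gamma)}$, where $s_j(\gamma)=1$ if $\gamma_j<0$ and $s_j(\gamma)=-1$ if $\gamma_j\ge0$. Define
\[
\Phi(x)=e^{-|\gamma'|_1}\Psi_{s(\gamma)}(x-\gamma)\qquad\text{on }Q_\gamma .
\]
By (1) and (3), $\Phi$ is continuous. It therefore solves $H_\omega\Phi=0$, and $\Phi\asymp e^{-|x'|_1}$.

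Let $\chi_1(x')$ be a $1$-Lipschitz function, equal to $1$ on $[-w,w]^{d-r}$ and to $0$ outside $[-w-1,w+1]^{d-r}$. Let $0\neq\chi_2\in C_c^\infty((0,1)^r)$, and put $\varphi=\chi_1(x')\chi_2(x''/L)\Phi$. By \eqref{gst},
\[
q_\omega(\varphi)\le C(e^{-2w}+L^{-2})\|\varphi\|^2 .
\]
For $w=\lceil|\log E|\rceil$ and a suitable $L\asymp E^{-1/2}$, the right side is at most $E\|\varphi\|^2$. The function $\varphi$ is supported in a box of at most $Cw^{d-r}L^r$ cells, and each cell carries the prescribed potential with probability $1/M$. So \eqref{low} gives
\[
N(E)\ge\exp\bigl(-CE^{-r/2}|\log E|^{d-r}\bigr).
\]
In particular, the spectrum starts at $0$. The model is frustrated, so Theorem~\ref{T1} gives the reverse bound.
\end{proof}

\section{Exact asymptotics for rigid models}\label{S5}

We first check the last statement of Theorem~\ref{T3}. Suppose that $v_k=v_l$ near $\partial Q$ and that $\Psi_k=\rho\Psi_l$ on a face. Then $\Psi_k-\rho\Psi_l$ solves a Schr\"odinger equation with bounded potential in an inner collar of $\partial Q$, which is connected because $d\ge2$. Its Cauchy data vanish on that face, so its extension by zero across an open piece of the face is still a weak solution. By unique continuation it vanishes in the collar. Evaluating at $0$ gives $\rho=1$.

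From now on the hypotheses of Theorem~\ref{T3} are in force, and blocks are cells.

\subsection{Phases and the variational formula}

Put $k,l\le m$ in the same \emph{class} if $\Psi_k=\Psi_l$ on $\partial Q$. Matching depends only on the classes. By Assumption R, each class has at most one successor and at most one predecessor for $\to_j$. Therefore any matching row of more than $m$ classes has period $\ell_0=m!$.

A \emph{tiling} is a map $\tau$ from $\Z^d$ to the classes with $\tau(\gamma)\to_j\tau(\gamma+\e_j)$ for all $\gamma$ and $j$. A tiling is determined by its value at any one site. So there are finitely many tilings, and all are $\ell_0\Z^d$-periodic. Define
\[
\alpha(0)=1,\qquad\alpha(\gamma+\e_j)=\Psi_{\tau(\gamma)}(\e_j)\,\alpha(\gamma).
\]
This is consistent, because both paths from $\gamma$ to $\gamma+\e_i+\e_j$ give the factor $\Psi_{\tau(\gamma)}(\e_i+\e_j)$. By periodicity, $\alpha(\gamma)$ is $e^{\theta\cdot\gamma}$ times a periodic function, for some $\theta\in\R^d$. We call $\tau$ a \emph{phase} if $\theta=0$.

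Given $\omega$, let $G_\tau$ be the union of the cells with $\omega_\gamma\in\tau(\gamma)$. Different tilings give sets with no common cell. Let $\omega^\tau$ be obtained from $\omega$ by replacing $\omega_\gamma$ by $\min\tau(\gamma)$ on all cells outside $G_\tau$, and put
\[
\Phi_\tau(x)=\alpha(\gamma)\Psi_{\omega^\tau_\gamma}(x-\gamma)\qquad\text{on }Q_\gamma .
\]
Then $H_{\omega^\tau}\Phi_\tau=0$, and $\Phi_\tau\asymp e^{\theta\cdot x}$ uniformly in $\omega$.

\begin{lem}\label{phase}
Let $G$ be the union of the $G_\tau$ over all phases. Then
\[
\int_{\R^d\setminus G}\varphi^2\le Cq_\omega(\varphi).
\]
For each phase $\tau$ there is $f_\tau\in H^1(\R^d)$, supported in $\supp\varphi$ and non-negative if $\varphi$ is, such that
\[
f_\tau=\varphi/\Phi_\tau\ \text{ on }G_\tau,\qquad
\int|\nabla f_\tau|^2+\int_{\R^d\setminus G_\tau}f_\tau^2\le Cq_\omega(\varphi).
\]
\end{lem}

\begin{proof}
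Call $\gamma$ a \emph{defect} if it belongs to a pair of adjacent cells that do not match. The Neumann operator on such a pair is strictly positive, so $u(\gamma)^2\le C\sum_{\gamma+B_1}\cE$. Let $D_n$ be the union of the cells within distance $n$ of a defect. By \eqref{h1} and \eqref{step},
\begin{equation}\label{def}
\|\varphi\|^2_{H^1(D_n)}\le C(n)\,q_\omega(\varphi).
\end{equation}

Let $\tau$ be a tiling, and put $\eta=(1-2\,\mathrm{dist}(\cdot,G_\tau))_+$. By uniqueness of successors and predecessors, a cell of $G_\tau$ never matches an adjacent cell outside $G_\tau$. So every cell outside $G_\tau$ that meets $\supp\eta$ lies in $D_1$. On $G_\tau$ the cell energies of $\omega$ and $\omega^\tau$ agree. Hence \eqref{def} gives
\[
q_{\omega^\tau}(\eta\varphi)+\int_{\R^d\setminus G_\tau}(\eta\varphi)^2\le Cq_\omega(\varphi).
\]
If $\tau$ is a phase, take $f_\tau=\eta\varphi/\Phi_\tau$ and use \eqref{gst}. If it is not, \eqref{hardy} gives $\int_{G_\tau}\varphi^2\le Cq_\omega(\varphi)$.

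Finally, suppose that $Q_\gamma$ is not in $D_{\ell_0}$. Then the classes on $\gamma+\{0,\dots,\ell_0\}^d$ match, and they agree on opposite faces of this box. They extend periodically to a tiling $\tau$ with $Q_\gamma\subset G_\tau$. Thus the cells that lie in no $G_\tau$ are covered by \eqref{def}.
\end{proof}

Since the spectrum starts at $0$, the lemma shows that there is at least one phase.

Fix a phase $\tau$. Let $T$ be a cube of side $\ell\in\ell_0\N$ with vertices in $\ell_0\Z^d$. For $z=(s,p)\in\R\times\R^d$ put
\begin{align*}
X_T(z)&=\min_{w\in H^1_0(T)}\int_T\Phi_\tau^2\bigl(|p+\nabla w|^2-s^2\bigr),\\
W_{\tau,\ell}(z)&=-\ell^{-d}\log\EE\bigl[\mathbf 1_{\{T\subset G_\tau\}}e^{-X_T(z)}\bigr],\qquad W_\tau=\inf_\ell W_{\tau,\ell}.
\end{align*}
The variable $X_T(z)$ depends only on the cells of $T$, and it is a quadratic form in $z$ of norm $O(\ell^d)$. So the $W_{\tau,\ell}$ are locally Lipschitz, uniformly in $\ell$. Gluing minimizers and using independence gives $W_{\tau,n\ell}\le W_{\tau,\ell}$. Hence $W_{\tau,\ell}\to W_\tau$ locally uniformly along $\ell=\ell_0n!$.

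The constant in Theorem~\ref{T3} is
\begin{equation}\label{I}
\cI=\min_{\text{phases }\tau}\ \inf_{0\ne g\in C_c^\infty(\R^d)}\ \sup_{t>0}\ \int_{\supp g}W_\tau(tg,t\nabla g)\,dx .
\end{equation}

The number $\kappa_\tau=-\ell^{-d}\log\PP(T\subset G_\tau)$ does not depend on $\ell$. It is positive because the model is frustrated. Since $\Phi_\tau\asymp1$,
\[
\kappa_\tau+c|p|^2-Cs^2\le W_\tau(s,p)\le\kappa_\tau+C|p|^2-cs^2 .
\]
The upper bound, with a slowly varying $g$, gives $\cI<\infty$. By the lower bound, a finite supremum in \eqref{I} forces $\|\nabla g\|\le C\|g\|$, hence $|\supp g|\ge c$ by the Faber--Krahn inequality. Letting $t\to0$ then gives $\cI>0$.

\begin{rem}
If each class has one element, every phase is a periodic medium. Then $W_\tau=\kappa_\tau+A_\tau p\cdot p-\bar a_\tau s^2$, where $A_\tau$ is the homogenized matrix and $\bar a_\tau$ the mean of $\Phi_\tau^2$. Formula \eqref{I} takes the Donsker--Varadhan form
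\[
\cI=\nu_d^{d/2}\min_\tau\kappa_\tau\sqrt{\det(A_\tau/\bar a_\tau)},
\]
where $\nu_d$ is the lowest Dirichlet eigenvalue of a ball of unit volume. In general, $W_\tau$ also accounts for the cost of arranging the potentials within each class so as to lower the energy.
\end{rem}

\subsection{The lower bound on $N$}

Fix $\tau$ and $g$ for which the supremum $I$ in \eqref{I} is finite, and let $0<\delta<1$. Put
\[
P_\ell(t)=\int_{\supp g}W_{\tau,\ell}(\sqrt t\,g,\sqrt t\,\nabla g),\qquad t_0=(I+2)/\delta .
\]
Fix $\ell$ such that $P_\ell\le I+\delta$ on $[0,t_0]$. The smooth function $P_\ell(t)-\delta t$ is positive at $0$ and negative at $t_0$. At a point $t_*$ where it attains its maximum on $[0,t_0]$, we therefore have
\[
P_\ell'(t_*)\le\delta,\qquad t_*P'_\ell(t_*)\ge0 .
\]

For large $L$, consider the cubes $T$ of the grid $\ell\Z^d$ that meet $L\supp g$. Let $x_T$ be the centre of $T$, and put
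\[
z_T=(g,\nabla g)(x_T/L),\qquad S=\sum_TX_T(z_T).
\]
Let $\Omega$ be the event that all these cubes lie in $G_\tau$. By independence, $-L^{-d}\log\EE[\mathbf 1_\Omega e^{-tS}]$ is a Riemann sum for $P_\ell(t)$, and its $t$-derivative is a Riemann sum for $P'_\ell(t)$.

Under the probability measure proportional to $\mathbf 1_\Omega e^{-t_*S}\,d\PP$, the terms of $S$ are independent and bounded. So $L^{-d}S\to P'_\ell(t_*)$ in probability. With probability tending to one under this measure, $S\le2\delta L^d$ and $t_*S\ge-o(L^d)$. Undoing the change of measure gives
\[
\PP(\Omega,\ S\le2\delta L^d)\ge\exp\bigl(-(I+\delta+o(1))L^d\bigr).
\]

On this event, let $w_T$ be the minimizer in $X_T(z_T)$, and put
\[
\varphi=\Phi_\tau\Bigl(Lg(\cdot/L)+\sum_Tw_T\Bigr).
\]
This function is supported in $G_\tau$, and $\|w_T\|_{H^1}$ is bounded independently of $L$. By \eqref{gst},
\[
q_\omega(\varphi)-L^{-2}\|\varphi\|^2=S+o(L^d),\qquad L^{-2}\|\varphi\|^2\ge c_gL^d,
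\]
where $c_g>0$ does not depend on $\delta$. So \eqref{low} yields
\[
N\bigl((1+3\delta/c_g)L^{-2}\bigr)\ge\exp\bigl(-(I+\delta+o(1))L^d\bigr).
\]
Letting $\delta\to0$ and optimizing over $\tau$ and $g$, we obtain
\[
\liminf_{E\downarrow0}E^{d/2}\log N(E)\ge-\cI .
\]

\subsection{The upper bound on $N$}

We use two classical facts. Let $D$ be a ball, and let $a_n$ be measurable functions on $D$ with $c\le a_n\le C$.

\begin{itemize}
\item \emph{$H$-compactness} \cite{MT}, \cite[Chapter 5]{JKO}. There are a subsequence and a symmetric matrix field $A$, $c\le A\le C$, with the following property. Suppose that $U\subset D$ is open, $w_n\rightharpoonup w$ in $H^1(U)$, and $\dv(a_n\nabla w_n)$ does not depend on $n$. Then $a_n\nabla w_n\rightharpoonup A\nabla w$ in $L^2(U)$, and $a_n|\nabla w_n|^2\to A\nabla w\cdot\nabla w$ in distributions. In particular, on any cube in $D$ the minimal energies with affine boundary data converge to those of $A$.
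\item \emph{Meyers' estimate} \cite{Me}. There is $\varepsilon>0$ such that, for any bounded vector field $b$, the solutions $w_n\in H^1_0(D)$ of $\dv(a_n\nabla w_n)=\dv b$ have gradients bounded in $L^{2+\varepsilon}(D)$.
\end{itemize}

The next lemma lets us disregard the cells that are out of phase.

\begin{lem}\label{lsc}
Let $a_n$ and $A$ be as above. Suppose that $F_n\rightharpoonup F$ in $H^1_0(D)$, and that the measurable sets $S_n\subset D$ satisfy $|S_n\cap\{F\ne0\}|\to0$. Then
\[
\int_DA\nabla F\cdot\nabla F\le\liminf_n\int_{D\setminus S_n}a_n|\nabla F_n|^2 .
\]
\end{lem}

\begin{proof}
Take $\psi\in C_c^\infty(D)$, and let $w_n\in H^1_0(D)$ solve $\dv(a_n\nabla w_n)=\dv(A\nabla\psi)$. Then $w_n\rightharpoonup\psi$. By Meyers' estimate, $a_n|\nabla w_n|^2$ converges to $A\nabla\psi\cdot\nabla\psi$ weakly in $L^{1+\varepsilon/2}$. Its integral over $S_n\cap\{F\ne0\}$ tends to $0$. Since $\nabla F=0$ a.e.\ on $\{F=0\}$, it follows that
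\[
\limsup_n\|\nabla w_n\|_{L^2(S_n)}\le C\|\nabla(\psi-F)\|_{L^2}.
\]
Now
\[
\int_{D\setminus S_n}a_n|\nabla F_n|^2\ge2\int_Da_n\nabla w_n\cdot\nabla F_n-\int_Da_n|\nabla w_n|^2-C\|\nabla w_n\|_{L^2(S_n)}.
\]
By the equation for $w_n$, the two integrals on the right converge to $\int A\nabla\psi\cdot\nabla F$ and $\int A\nabla\psi\cdot\nabla\psi$. Let $\psi\to F$ in $H^1_0(D)$.
\end{proof}

Let $\mathcal L=\{\ell_0i2^n:\ n\ge0,\ i\in\N,\ 2^n\le i\le2^{n+2}\}$. The ratio of consecutive elements of $\mathcal L$ tends to $1$. For each $k$, all but finitely many elements are multiples of $\ell_02^k$.

\begin{pro}\label{up}
For $R\in\N$ and $\mu<1$,
\[
\limsup_{L\to\infty,\ L\in\mathcal L}L^{-d}\log\PP(\lambda_{RL}\le\mu L^{-2})\le-\cI .
\]
\end{pro}

\begin{proof}
Let $D$ be an open ball containing $[-R,R]^d$, and let $\delta>0$ be small. A \emph{datum} consists of a phase $\tau$, a finite set of dyadic cubes $T\subset D$ of a common side $h$, and rational vectors $z_T=(s_T,p_T)$ such that
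\begin{equation}\label{dat}
h^d\sum_TW_\tau(z_T)>\cI-\delta .
\end{equation}
There are countably many data. For large $L\in\mathcal L$, a datum defines the event
\[
\mathcal A(L)=\Bigl\{\sum_TX_{LT}(z_T)\le0,\text{ and at most }\delta L^d\text{ cells of }\bigcup_TLT\text{ lie outside }G_\tau\Bigr\}.
\]

\emph{Step 1: the probability of $\mathcal A(L)$.} Sum over the possible sets of cells outside $G_\tau$, and replace $\omega$ by $\omega^\tau$ on them. This does not change the $X_{LT}$. It costs a factor at most $(\min_k\PP(\omega_0=k))^{-1}$ for each replaced cell. Hence
\[
\PP(\mathcal A(L))\le e^{\eta(\delta)L^d}\,\PP\Bigl(\bigcup_TLT\subset G_\tau,\ \sum_TX_{LT}(z_T)\le0\Bigr),
\]
where $\eta(\delta)$ depends only on $\delta$, $D$ and the model, and tends to $0$ with $\delta$. The exponential Chebyshev inequality, independence and $W_{\tau,hL}\ge W_\tau$ give
\begin{equation}\label{prA}
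\PP(\mathcal A(L))\le\exp\bigl(-(\cI-\delta-\eta(\delta))L^d\bigr).
\end{equation}

\emph{Step 2: reduction to compactness.} We claim the following. If $L_n\to\infty$ in $\mathcal L$ and $\lambda_{RL_n}(\omega^n)\le\mu L_n^{-2}$, then there is one datum for which $\omega^n\in\mathcal A(L_n)$ for infinitely many $n$.

The claim implies that finitely many data suffice to cover the event $\{\lambda_{RL}\le\mu L^{-2}\}$ for all large $L\in\mathcal L$. Otherwise we could enumerate the data and choose $L_n$, $\omega^n$ avoiding the first $n$ events, which contradicts the claim. The proposition then follows from \eqref{prA} as $\delta\to0$.

\emph{Step 3: the macroscopic limit.} To prove the claim, write $L=L_n$. Let $\varphi\ge0$ be the Dirichlet ground state for $\omega^n$ in $(-RL,RL)^d$, normalized by $\|\varphi\|^2=L^{d+2}$. Then $q_{\omega^n}(\varphi)\le\mu L^d$. For each phase, with $f_\tau$ from Lemma~\ref{phase}, put
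\[
F_n^\tau(y)=L^{-1}f_\tau(Ly),\qquad a^\tau_n(y)=\Phi_\tau(Ly)^2,\qquad S_n^\tau=D\setminus L^{-1}G_\tau .
\]
By that lemma, $F_n^\tau$ is bounded in $H^1_0(D)$, and
\[
\int_{S^\tau_n}(F_n^\tau)^2\to0,\qquad\sum_\tau\int_Da_n^\tau(F_n^\tau)^2\to1 .
\]
Since all cell energies are non-negative, \eqref{gst} also gives
\[
\sum_\tau\int_{D\setminus S_n^\tau}a_n^\tau|\nabla F_n^\tau|^2\le\mu .
\]

Pass to a subsequence along which, for every phase, $F_n^\tau\to F^\tau$ weakly in $H^1_0$ and strongly in $L^2$, and $a_n^\tau$ has an $H$-limit $A^\tau$ and a weak$^*$ limit $\bar a^\tau$. Then $\int_{S_n^\tau}(F^\tau)^2\to0$, so $|S_n^\tau\cap\{F^\tau\ne0\}|\to0$. By Lemma~\ref{lsc} and $\mu<1$, there is a phase $\tau$ for which, dropping the index,
\begin{equation}\label{neg}
\int A\nabla F\cdot\nabla F<\int\bar aF^2 .
\end{equation}

\emph{Step 4: choice of the datum.} For small $\epsilon>0$, take $\psi\in C_c^\infty(D)$ with $\|\psi-F\|_{H^1}\le\epsilon^2$. Let $g$ be a sufficiently fine mollification of $(\psi-\epsilon)_+$, supported in $\{\psi>\epsilon/2\}$. Then
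\[
|\supp g\cap\{F=0\}|\le4\epsilon^2,
\]
and $g\to F$ in $H^1$ as $\epsilon\to0$, because $F\ge0$. Fix $\epsilon$ such that $4\epsilon^2<\delta/2$ and $g$ satisfies \eqref{neg}.

By \eqref{I}, there is $t>0$ with $\int_{\supp g}W_\tau(tg,t\nabla g)>\cI-\delta$. Take the dyadic cubes $T$ of side $h$ that meet $\supp g$. Let $z_T$ be rational and close to the value of $t(g,\nabla g)$ at the centre of $T$. If $h$ and the approximation errors are small, these cubes lie in $D$, \eqref{dat} holds, and
\[
\sum_T\int_T(Ap_T\cdot p_T-\bar as_T^2)<0,\qquad\Bigl|\{F=0\}\cap\bigcup_TT\Bigr|<\delta .
\]
The second inequality gives $|S_n\cap\bigcup_TT|<\delta$ for large $n$. By convergence of the minimal energies,
\[
\lim_nL^{-d}X_{LT}(z_T)\le\int_T(Ap_T\cdot p_T-\bar as_T^2).
\]
So the first inequality gives $\sum_TX_{LT}(z_T)\le0$ for large $n$. Thus $\omega^n\in\mathcal A(L_n)$ along the subsequence, and the claim is proved.
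\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{T3}]
Let $0<\mu'<1$, and choose $R$ with $\mu=\mu'+C_1R^{-2}<1$. For small $E$, let $L$ be the largest element of $\mathcal L$ with $E\le\mu'L^{-2}$. Then $EL^2\to\mu'$ as $E\downarrow0$. Lemma~\ref{ims} with $\ell=RL$ and Proposition~\ref{up} give
\[
\limsup_{E\downarrow0}E^{d/2}\log N(E)\le-(\mu')^{d/2}\,\cI .
\]
Letting $\mu'\to1$, we obtain the upper bound that matches the lower bound above.
\end{proof}

\end{document}
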